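\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{\bf Linear limits and normal subgroups of monomial groups of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\D$ be the class of finite groups whose irreducible characters all become linear under repeated Clifford correspondence over linear characters. We prove that if $G\in\D$ has odd order and $q'$-length at most two for every prime $q$, then every subnormal subgroup of $G$ lies in $\D$ and so is monomial. The length condition holds in Fitting height at most four and allows arbitrary Sylow subgroups. The proof evaluates a sum over commuting pairs in two ways. For a subclass, it also characterizes membership in $\D$ by centralizers of elements.
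\end{abstract}

\section{Introduction}
A finite group is monomial if each irreducible character is induced from a linear one. Equivalently, all the primitive central idempotents of its rational group algebra come from Shoda pairs \cite{ORS}. Bakshi and Kaur \cite{BK} construct such pairs by repeating one step: choose a linear character of a normal subgroup and pass to the Clifford correspondent. They work in the class $\mathcal C$ of groups in which every non abelian section has a non central abelian normal subgroup. Dade and Loukaki \cite{DL} call this step a linear reduction, and call the outcome of a maximal sequence of steps a linear limit. The full range of the method is therefore the class $\D$ of groups in which the linear limits of all irreducible characters are linear.

By definition $\mathcal C$ is closed under subgroups. For $\D$, even closure under normal subgroups leads to an old problem. Dornhoff \cite{Do} asked in 1967 whether normal subgroups of monomial groups are monomial. Dade \cite{Da1} found a counterexample of even order, and the odd order case is open. It has been settled for nilpotent-by-supersolvable groups by Parks \cite{Pa}, for groups with a Sylow tower by Gunter \cite{Gu}, and for order $p^aq^b$ by Loukaki \cite{Lo1}. Huang and Hua \cite{HH} recently settled Fitting height at most three. They showed that such groups are supermonomial, that is, every primitive character inducing irreducibly is linear. They also showed that this property fails in height four, so their route ends there.

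We pass this point for groups in $\D$. Let $\F$ be the class of groups $G$ of odd order with $G=O_{q,q',q,q',q}(G)$ for every prime $q$. It contains all groups of odd order and Fitting height at most four, as well as groups of arbitrarily large Fitting height. Our main result (Theorem \ref{main} and Corollary \ref{sub}) is the following.
\begin{quote}\it
If $G\in\D\cap\F$, then every linear limit of an irreducible character of a normal subgroup of $G$ is nilpotent. Consequently all subnormal subgroups of $G$ lie in $\D$ and are monomial.
\end{quote}
This is not a complete answer to Dornhoff's question. Besides the length condition, we assume that $G\in\D$ and not merely that $G$ is monomial. We know of no monomial group of odd order outside $\D$, but we cannot exclude one.

The arguments in \cite{Lo1} and \cite{HH} replace a character of a normal nilpotent subgroup by another with the same stabilizer and better extension properties. We construct no such character. We consider instead a sum of roots of unity indexed by commuting pairs, and this works for an arbitrary normal $q'$-subgroup. Linear reductions show that the sum is zero. Evaluated on conjugacy classes, it has only non negative terms, and these detect the obstructions to monomiality.

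Section 2 fixes notation and discusses $\D$ and $\F$. In section 3 we attach a parity invariant to a character of a $q$-group. The sum is shown to vanish in section 4 and is evaluated on classes in section 5. Section 6 contains the main theorem and a criterion in terms of centralizers. In section 7 we apply the criterion to the group of Huang and Hua.

\section{The classes $\D$ and $\F$}
All groups are finite, and our notation follows \cite{Is}. Stabilizers and Clifford correspondents are denoted by subscripts, as in $G_\mu$ and $\theta_\mu$. Throughout, $q$ is an odd prime. A group is $q$-nilpotent if it has a normal $q$-complement.

Let $S$ act coprimely on $X$, and let $X_0\unlhd X$ be $S$-invariant. We use the following standard facts (\cite{Is}, Theorems 13.27 and 13.28 and Problem 13.13).
\begin{description}
\item[(C1)] Each $S$-invariant member of $\Irr X$ lies over an $S$-invariant member of $\Irr X_0$, and each $S$-invariant member of $\Irr X_0$ lies under one of $\Irr X$.
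\item[(C2)] If $S$ centralizes $X/X_0$ and $\chi\in\Irr X$ lies over $\theta\in\Irr X_0$, then $S$ fixes $\chi$ if and only if it fixes $\theta$.
\end{description}

Let $T=(G,L,\theta)$, where $L\unlhd G$ and $\theta\in\Irr L$. If $A\unlhd G$, $A\le L$ and $\mu$ is a linear character of $A$ under $\theta$, then $(G_\mu,L_\mu,\theta_\mu)$ is a \emph{linear reduction} of $T$. A \emph{linear limit} of $T$ is a triple obtained by successive linear reductions and having no proper one.

Put $Z(T)=Z(\theta^G)$ and $\Ker T=\ker\theta^G$. On $Z(T)$, the character $\theta$ is a multiple of a $G$-invariant linear character with kernel $\Ker T$, called the central character. A linear reduction can only enlarge $Z(T)$, and it extends the central character. We need three results of \cite{DL} (Proposition 3.10, the Main Theorem and the discussion following it).
\begin{description}
\item[(L1)] $T$ is its own linear limit if and only if $Z(T)/\Ker T$ is the largest abelian normal subgroup of $G/\Ker T$ contained in $L/\Ker T$.
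\item[(L2)] The isomorphism type of $L_1/Z(T_1)$ is the same for all linear limits $T_1=(G_1,L_1,\theta_1)$ of $T$.
\item[(L3)] If $L_1/Z(T_1)$ is nilpotent, then it is abelian, and commutation followed by the central character is a nondegenerate alternating form on it. Moreover $\theta_1$ is $G_1$-invariant and fully ramified over $Z(T_1)$.
\end{description}
In the last case we say that the limit is \emph{nilpotent}. By (L1), the form is then \emph{anisotropic}: it has no non zero $G_1$-invariant isotropic subgroup. In particular the Sylow subgroups of $L_1/Z(T_1)$ are elementary abelian.

Let $Z\unlhd G$ and let $\lambda$ be a $G$-invariant linear character of $Z$. We call the character triple $(G,Z,\lambda)$ \emph{complete} if, for every $\chi\in\Irr(G|\lambda)$, some linear limit of $(G,G,\chi)$ has a linear character. By (L2), all its linear limits then do. By definition, $G\in\D$ if $(G,1,1)$ is complete.

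\begin{lemma}\label{complete}
Let $(G,Z,\lambda)$ be complete.
\begin{description}
\item[(i)] The triple remains complete modulo $\ker\lambda$. If $Z\le A\unlhd G$ and $\mu$ is a linear character of $A$ extending $\lambda$, then $(G_\mu,A,\mu)$ is complete.
\item[(ii)] If $\lambda$ is faithful and $Z<G$, then $Z$ is properly contained in an abelian normal subgroup of $G$.
\end{description}
\end{lemma}
\begin{proof}
The first assertion of (i) is clear. Each member of $\Irr(G_\mu|\mu)$ is a linear reduction of a member of $\Irr(G|\lambda)$, which gives the second. If (ii) fails, then every $\chi\in\Irr(G|\lambda)$ is faithful, and $(G,G,\chi)$ is its own limit by (L1). Thus $\chi$ is linear and $G$ is abelian, a contradiction.
\end{proof}

\begin{prop}\label{classes}
\begin{description}
\item[(i)] $\mathcal C\subseteq\D$. The groups in $\D$ are generalized strongly monomial in the sense of \cite{BK2}, and in particular monomial.
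\item[(ii)] $\F$ is closed under subgroups and quotients.
\item[(iii)] Let $G$ have odd order and normal subgroups $N_1\le N_2$ such that $N_1$ and $G/N_2$ are nilpotent and all $p$-lengths of $N_2/N_1$ are at most one. Then $G\in\F$. This applies if $G$ has Fitting height at most four.
\end{description}
\end{prop}
\begin{proof}
The inclusion in (i) follows from (L1). It is shown in section 4 of \cite{BK2} that a character is generalized strongly monomial if an iterated Clifford correspondent of it is. Part (ii) is clear.

For (iii), read factors from the bottom. The group $N_1$ has a characteristic series of type $q,q'$, the group $N_2/N_1$ has one of type $q',q,q'$, and $G/N_2$ has one of type $q',q$. Finally, all $p$-lengths of a metanilpotent group are at most one.
\end{proof}

\section{A parity invariant}
In this section $Y$ is a $q'$-group of odd order. Let $\mathcal W(Y)$ be the $\mathbb F_2$-space with basis the isomorphism classes of self-dual simple $\mathbb F_qY$-modules. For an $\mathbb F_qY$-module $V$, let $[V]\in\mathcal W(Y)$ record their multiplicities in $V$ modulo $2$.

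If $V$ is self-dual, then $[V]=0$ exactly when $V\cong X\oplus X^*$ for some $X$. Hence, for self-dual $V$, the class $[V]$ determines the class of each restriction of $V$. It also determines $[C_V(g)]\in\mathcal W(\langle x\rangle)$ for commuting $g,x\in Y$. If $V$ is symplectic, then $C_V(Y)$ is nondegenerate, so the trivial module does not occur in $[V]$.

A symplectic module is \emph{hyperbolic} if it has a self-perpendicular submodule. Dade (\cite{Da2}, Theorem 3.2) proved that a symplectic $\mathbb F_q$-module for a $q$-solvable group is hyperbolic if it is hyperbolic for some subgroup of $q$-power index. Part (i) of the next lemma is the coprime case of a theorem of Loukaki \cite{Lo2}.

\begin{lemma}\label{modules}
\begin{description}
\item[(i)] If $V$ is self-dual and its class is zero on every cyclic subgroup of $Y$, then $[V]=0$.
\item[(ii)] Let $Y$ be a Hall $q'$-subgroup of a group $G$ of odd order, and let $V$ be an anisotropic symplectic $\mathbb F_qG$-module. Suppose that $R\unlhd G$ acts on $V$ as a $q'$-group, and that $Y\cap R$ centralizes every simple module occurring in $[V]$. Then $R$ centralizes $V$.
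\end{description}
\end{lemma}
\begin{proof}
(i) By Artin's theorem, $|Y|1_Y$ is an integral combination of the characters $(1_C)^Y$ with $C$ cyclic. Tensoring with $V$ expresses $|Y|V$ as an integral combination of the modules $(V_C)^Y$. Each of these has the form $X\oplus X^*$, and $|Y|$ is odd.

(ii) We first show that an anisotropic $Y$-module is multiplicity free. Its simple submodules are nondegenerate, hence non trivial and self-dual. Suppose that it contains $S\perp S_1$, with an isomorphism $f\colon S\to S_1$. The adjoint involution $a\mapsto\bar a$ on the field $\operatorname{End}_Y(S)$ is non trivial, because $Y$ has no non trivial real irreducible character. The form pulled back by $f$ is $\langle a\,\cdot\,,\cdot\rangle$ for some $a=\bar a\neq0$. Choose $b$ with $1+ab\bar b=0$. Then the graph of $fb$ is isotropic, a contradiction.

Now $V=C_V(R)\perp V_1$, where $V_1=[V,R]=[V,Y\cap R]$, and the hypothesis gives $[V_1]=0$. Let $I$ be a maximal isotropic $Y$-submodule of $V_1$. Then $I^\perp/I$ is anisotropic and has class zero, so it is zero by the first paragraph. By Dade's theorem, $V_1$ is hyperbolic for $G$. Being anisotropic, it is zero.
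\end{proof}

Let $Y$ act on a $q$-group $Q$. Call $\gamma\in\Irr Q$ \emph{symplectic} if $V(\gamma)=Q/Z(\gamma)$ is elementary abelian. Then $V(\gamma)$ carries the nondegenerate commutator form, and $\gamma(1)^2=|V(\gamma)|$. The following lemma, and the way we apply it, are adapted from Lemmas 2.1 and 2.2 of \cite{HH}.

\begin{lemma}\label{weight}
Let $\gamma$ be symplectic and $Y$-invariant, and let $\mathcal S$ afford an extension of $\gamma$ to $QY$. Let $\mu$ be a $Y$-invariant linear character of a $Y$-invariant subgroup $B\le Q$, and assume that the $\mu$-eigenspace $\mathcal S_\mu$ is non zero. If $Y_0\le Y$ acts on $\mathcal S_\mu$ by scalars, then $Y_0$ centralizes every simple module occurring in $[V(\gamma)]$.
\end{lemma}
\begin{proof}
We may assume that $\gamma$ is faithful. Put $Z=Z(Q)$. As $[B,B]\le Z$ acts trivially on $\mathcal S_\mu$, the submodule $I=BZ/Z$ is isotropic. Let $C/Z=I^\perp$. Then $C$ centralizes $B$ and so preserves $\mathcal S_\mu$. The group $[C,Y_0]$ acts trivially there, whence the subgroup $[[C,Y_0],C]$ of $Z$ is trivial. Thus $Y_0$ centralizes $I^\perp/I$. Finally $[V(\gamma)]=[I^\perp/I]$, since $V(\gamma)/I^\perp\cong I^*$.
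\end{proof}

Let $\beta\in\Irr Q$ be $Y$-invariant. By (C1), we can reach a linear limit of $(QY,Q,\beta)$ using only $Y$-invariant linear characters. By (L3), we obtain $\beta=\gamma^Q$ for a $Y$-invariant symplectic character $\gamma$ of a $Y$-invariant subgroup. For any such $\gamma$, put
\[w(\beta)=[V(\gamma)]\in\mathcal W(Y).\]
This is the class of the symplectic module in Theorem A of \cite{DL}.

\begin{prop}\label{witt}
The class $w(\beta)$ is independent of $\gamma$, and it is compatible with restriction to subgroups of $Y$. Moreover:
\begin{description}
\item[(i)] If $\beta$ is induced from a $Y$-invariant character $\beta_1$ of a $Y$-invariant subgroup, then $w(\beta)=w(\beta_1)$.
\item[(ii)] Let $Q_0\unlhd Q$ and $\beta_0\in\Irr Q_0$ be $Y$-invariant, with $\beta$ over $\beta_0$. Then every simple module occurring in $w(\beta)-w(\beta_0)$ is a $Y$-composition factor of $Q/Q_0$.
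\item[(iii)] Let $g,x\in Y$ commute, and let $\beta^*\in\Irr C_Q(g)$ be the Glauberman correspondent of $\beta$ for $\langle g\rangle$. Then $w(\beta^*)=[C_{V(\gamma)}(g)]$ in $\mathcal W(\langle x\rangle)$.
\end{description}
\end{prop}
\begin{proof}
Let $\gamma_i\in\Irr Q_i$, $i=1,2$, be two choices, and let $Y$ act diagonally on $Q\times Q$. Let $B$ be the product of the diagonal of $Q_1\times Q_1$ with $Z(\gamma_1)\times Z(\gamma_1)$. In the matrix algebra affording $\gamma_1\times\bar\gamma_1$, the identity matrix affords a $Y$-invariant linear character $\mu$ of $B$. Comparing degrees shows that $\mu$ induces $\gamma_1\times\bar\gamma_1$, and hence $\beta\times\bar\beta$.

Extend $\mu$ trivially across $Y$ and induce to $(Q\times Q)Y$. The resulting module $\mathcal M$ is a direct sum of lines permuted by this group. Let $\mathcal S$ afford an extension of $\gamma_1\times\bar\gamma_2$ to $(Q_1\times Q_2)Y$. By Frobenius reciprocity, $\Hom_{Q_1\times Q_2}(\mathcal M,\mathcal S)$ has dimension one. So exactly one $(Q_1\times Q_2)$-orbit of lines contributes to it. This orbit is $Y$-invariant, and by Glauberman's lemma it contains a $Y$-invariant line. The corresponding eigenspace in $\mathcal S$ has dimension one. Lemma \ref{weight} with $Y_0=Y$ now gives $[V(\gamma_1)]+[V(\gamma_2)]=0$, as the trivial module cannot occur. Compatibility with restriction and part (i) follow at once.

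(ii) Pass to a $Y$-invariant linear limit of $(QY,Q_0,\beta_0)$, replacing $\beta$ by its Clifford correspondents. This preserves both invariants and replaces $Q/Q_0$ by a subgroup. Then factor out $\ker\beta_0$. Now $Z=Z(Q_0)$ is cyclic and central in $QY$, and $V=Q_0/Z$ is anisotropic for $QY$.

The submodule $C_V(Q)$ is nondegenerate. The $q$-group $Q$ has no non zero fixed point on its orthogonal complement, so $Q$ centralizes $V$. An automorphism of $Q_0$ which is trivial on $Z$ and on $V$ is inner. Thus $Q$ is the central product of $Q_0$ and $C=C_Q(Q_0)$, and $\beta$ is the central product of $\beta_0$ and a $Y$-invariant $\delta\in\Irr C$. Inducing $\delta$ from a symplectic character $\delta_1$, we get $w(\beta)=w(\beta_0)+[V(\delta_1)]$. Here $V(\delta_1)$ is a section of $C/Z\cong Q/Q_0$.

(iii) The Glauberman correspondence commutes with irreducible induction from invariant subgroups \cite{IN}, so $\beta^*$ is induced from $\gamma^*$. The subspace $C_{V(\gamma)}(g)$ is nondegenerate, and $\gamma^*$ is a constituent of the restriction of $\gamma$. Hence $\gamma^*$ is symplectic with $V(\gamma^*)=C_{V(\gamma)}(g)$.
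\end{proof}

The last lemma of this section is in the spirit of \cite{Da2}. It will dispose of the lowest $q$-layer of a group in $\F$.

\begin{lemma}\label{bottom}
Let $|G|$ be odd, and let $Q\le R$ be normal subgroups of $G$ such that $Q$ is a $q$-group and $R/Q$ is a $q'$-group. Suppose that $(G,Q,\gamma)$ is its own linear limit, and that every member of $\Irr(G|\gamma)$ is monomial. Then $R/\ker\gamma$ is $q$-nilpotent.
\end{lemma}
\begin{proof}
By (L3), $\gamma$ is symplectic and $G$-invariant. Its canonical extension $\hat\gamma$ to $R$ is $q$-special and $G$-invariant. Such a character lies under some $q$-special $\chi\in\Irr G$ \cite{Ga}. Write $\chi=\mu^G$, with $\mu$ a linear character of $U$. Since $\chi(1)$ is a power of $q$, the subgroup $U$ contains a Hall $q'$-subgroup $Y$ of $G$.

Let $\mathcal M$ be the induced module, and let $v$ span its inducing line. Let $\mathcal S$ afford the canonical extension of $\gamma$ to $QY$. Since $\chi_R$ is a multiple of $\hat\gamma$, every $Q$-homomorphism $f\colon\mathcal M\to\mathcal S$ is an $R$-homomorphism. By Mackey's formula and Frobenius reciprocity, the vectors $f(v)$ fill the eigenspace of $\mu_{U\cap Q}$ in $\mathcal S$, and this space is non zero. So $Y\cap R$ acts on it by scalars.

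By Lemmas \ref{weight} and \ref{modules}(ii), $R$ centralizes $V(\gamma)$. It also centralizes $Z(\gamma)/\ker\gamma$. Hence the $q'$-group $Y\cap R$ centralizes $Q/\ker\gamma$.
\end{proof}

\section{A sum over commuting pairs}
Let $K\unlhd G$, and let $g,x\in G$ commute modulo $K$. Let $\Lambda_g$ be the space of those elements of the $\mathbb C$-span of $gK$ which commute with $K$. For $\alpha\in\Irr K$, let $e_\alpha\in\mathbb CK$ be the associated primitive central idempotent. By Schur's lemma, $e_\alpha\Lambda_g$ is a line if $g$ fixes $\alpha$, and is zero otherwise. Define
\[c_\alpha(g,x)=\text{the trace of }y\mapsto e_\alpha y^x\text{ on }\Lambda_g.\]
This depends only on $gK$ and $xK$. It is zero unless $g$ and $x$ both fix $\alpha$. In that case it is the root of unity by which $x$ acts on $e_\alpha\Lambda_g$. We write $e_\alpha(h)$ for the coefficient of $h\in G$ in $e_\alpha$.

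\begin{lemma}\label{pairing}
\begin{description}
\item[(i)] $\displaystyle |K|\,c_\alpha(g,x)=\sum_{a\in gK}\sum_{b\in xK}e_\alpha\big(a(a^b)^{-1}\big)$.
\item[(ii)] Let $A\unlhd G$ and $A\le K$, and let $\mu\in\Irr A$ lie under $\alpha$. If $g$ and $x$ fix $\alpha$ and $\mu$, then $c_\alpha(g,x)=c_{\alpha_\mu}(g,x)$.
\end{description}
\end{lemma}
\begin{proof}
(i) The operator $y\mapsto|K|^{-1}\sum_{b\in xK}e_\alpha y^b$ maps the span of $gK$ into $\Lambda_g$, and on $\Lambda_g$ it equals $y\mapsto e_\alpha y^x$. Compute its trace in the basis $gK$.

(ii) Let $y$ span $e_\alpha\Lambda_g$. Then $e_\mu y=e_\mu ye_\mu$ is supported on $gK_\mu$ and commutes with $K_\mu$. It is non zero, because $y$ is a sum of $K$-conjugates of it. As $e_\mu e_\alpha=e_{\alpha_\mu}$, it spans the line belonging to $\alpha_\mu$. Clearly $x$ multiplies $y$ and $e_\mu y$ by the same scalar.
\end{proof}

For the rest of this section and the next, we assume the following.
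\begin{description}
\item[(H)] $G$ has odd order, $M\unlhd G$, and both $M$ and $G/M$ are $q$-nilpotent. We put $K=O_{q'}(M)$ and $W=M/K$.
\end{description}

Let $Z\le M$ be normal in $G$, and let $\lambda$ be a $G$-invariant linear character of $Z$. A \emph{pair over $\lambda$} consists of $\alpha\in\Irr K$ over $\lambda_{Z\cap K}$ and $\beta\in\Irr W_\alpha$ over the $q$-part of $\lambda$, viewed on $ZK/K$. Here $Z$ fixes $\alpha$, since $[Z,K]\le\ker\alpha$.

Given such a pair, choose a Hall $q'$-subgroup $H$ of $G_{\alpha,\beta}$. It contains $K$. As $G/M$ is $q$-nilpotent,
\begin{equation}\label{hall}
\text{all $q'$-elements of $G_{\alpha,\beta}$ lie in $M_\alpha H$.}
\end{equation}
Write $w(\beta)=[V]\in\mathcal W(H/K)$, with $V$ symplectic. For commuting $g,x\in H/K$, put $\varphi(g,x)=1$ if $[C_V(g)]\ne0$ in $\mathcal W(\langle x\rangle)$, and $\varphi(g,x)=0$ otherwise. The function $\varphi$ depends only on $w(\beta)$. Set
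\[t(\alpha,\beta)=\sum_{\substack{g,x\in H/K\\ gx=xg}}c_\alpha(g,x)\,\varphi(g,x).\]
Hall subgroups are conjugate, so this does not depend on $H$.

\begin{theorem}\label{vanish}
If $(G,Z,\lambda)$ is complete, then $t(\alpha,\beta)=0$ for every pair over $\lambda$.
\end{theorem}
\begin{proof}
We use induction on $|G:Z|$, for all $M$ at once. Factoring out $\ker\lambda$ changes neither $H/K$, nor $c_\alpha$, nor $w(\beta)$. So let $\lambda$ be faithful, which makes $Z$ central. If $G=Z$, then $\beta$ is linear and $\varphi=0$. Otherwise Lemma \ref{complete} gives an abelian normal subgroup $A$ such that $A/Z$ is a chief factor of $G$, say a $p$-group.

\medskip\noindent\emph{Case 1: $A\le M$ and $p=q$.}
By (C1), there is an $H$-invariant extension $\mu$ of $\lambda$ to $A$ whose $q$-part lies under $\beta$. Then $(\alpha,\beta_\mu)$ is a pair over $\mu$ for $M_\mu\unlhd G_\mu$. Its stabilizer lies between $H$ and $G_{\alpha,\beta}$. Also $w(\beta_\mu)=w(\beta)$ by Proposition \ref{witt}(i). Hence $t(\alpha,\beta)=t(\alpha,\beta_\mu)$, which is zero by Lemma \ref{complete}(i) and induction.

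\medskip\noindent\emph{Case 2: $A\le M$ and $p\ne q$.}
Choose an extension $\mu$ of $\lambda$ to $A$ whose restriction to $A\cap K$ lies under $\alpha$. By Clifford's theorem, $G_\alpha=KG_{\alpha,\mu}$. Thus $W_\alpha\cong M_{\alpha,\mu}/K_\mu$ and $H/K\cong H_\mu/K_\mu$. With these identifications $(\alpha_\mu,\beta)$ is a pair over $\mu$, and $H_\mu$ is a Hall $q'$-subgroup of its stabilizer. Lemma \ref{pairing}(ii) and induction give $t(\alpha,\beta)=t(\alpha_\mu,\beta)=0$.

\medskip
In the remaining cases $A\cap M=Z$. The subgroup $M^+=MA$ also satisfies (H), and Cases 1 and 2 prove the theorem for $M^+$. It therefore suffices to express $t(\alpha,\beta)$ through the sums belonging to $M^+$.

\medskip\noindent\emph{Case 3: $A\cap M=Z$ and $p=q$.}
The normal $q$-complement of $M^+$ is $K$, and every $q'$-element of $G$ centralizes $M^+/M$. Take $\beta^+\in\Irr(M^+_\alpha/K)$ over $\beta$. By (C2), a $q'$-subgroup of $G_\alpha$ fixes $\beta$ if and only if it fixes $\beta^+$. So the same $H$ serves for both pairs. By Proposition \ref{witt}(ii), only the trivial module can occur in $w(\beta^+)-w(\beta)$, and so this difference is zero. Hence $t(\alpha,\beta)=t(\alpha,\beta^+)=0$.

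\medskip\noindent\emph{Case 4: $A\cap M=Z$ and $p\neq q$.}
Let $K^+=O_{q'}(M^+)$, so that $M^+/K=W\times K^+/K$. Put $K^\circ=K^+\cap G_\alpha$. This group centralizes $W$ and is a normal $q'$-subgroup of $G_{\alpha,\beta}$. Hence $K^\circ\unlhd H$, and $\varphi$ is defined on the commuting pairs of $H/K^\circ$.

We have $e_\alpha=\sum_\eta e_\eta$, where $\eta$ runs over $\Irr(K^\circ|\alpha)$. Applying Lemma \ref{pairing}(i) to $K$ and to $K^\circ$ gives
\begin{equation}\label{enlarge}
|K|\,t(\alpha,\beta)=|K^\circ|\sum_\eta\ \sum_{\substack{g,x\in H_\eta/K^\circ\\ gx=xg}}c_\eta(g,x)\,\varphi(g,x).
\end{equation}
Fix $\eta$ and let $\alpha^+=\eta^{K^+}\in\Irr K^+$. By (C2), $M_\alpha$ fixes $\eta$ and $W_{\alpha^+}=W_\alpha$. Thus $(\alpha^+,\beta)$ is a pair over $\lambda$ for $M^+$, with stabilizer $K^+G_{\alpha,\eta,\beta}$.

The stabilizer of $\eta$ in $M_\alpha H$ is $M_\alpha H_\eta$. So (\ref{hall}) shows that $K^+H_\eta$ is a Hall $q'$-subgroup of $G_{\alpha^+,\beta}$. Also $K^+H_\eta/K^+\cong H_\eta/K^\circ$. By Lemma \ref{pairing}(ii), the inner sum in (\ref{enlarge}) is $t(\alpha^+,\beta)$, which is zero.
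\end{proof}

\section{Passing to conjugacy classes}
We keep (H). Let $Z\le M$ be a central $q$-subgroup of $G$, regarded also as a subgroup of $W$, and let $\zeta\in\Irr Z$. Let $\mathcal P$ be the set of commuting pairs of $q'$-elements of $G/K$. For $(g,x)\in\mathcal P$, the group $C_W(g)\langle x\rangle$ permutes the $K$-conjugacy classes contained in the coset $g$. Denote by $W_{\mathcal K}$ the stabilizer in $C_W(g)$ of such a class $\mathcal K$.

\begin{theorem}\label{classside}
Suppose that $(G,Z,\zeta)$ is complete. Let $(g,x)\in\mathcal P$, and let $\mathcal K$ be an $x$-invariant $K$-class in the coset $g$. Then $w(\beta)=0$ in $\mathcal W(\langle x\rangle)$ for every $x$-invariant $\beta\in\Irr(W_{\mathcal K}|\zeta)$.
\end{theorem}

The proof uses a refinement of Brauer's permutation lemma, which we obtain from the Brauer quotient of a permutation module (see \cite{Br}).

\begin{lemma}\label{brauer}
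\begin{description}
\item[(i)] Let $(g,x)\in\mathcal P$, and let $F\le C_W(g)$ be $x$-invariant. Consider the sum of $c_\alpha(g,x)$ over those $\alpha\in\Irr K$ with $C_W(g)\cap W_\alpha=F$. It equals the number of $x$-invariant $K$-classes $\mathcal K$ in the coset $g$ with $W_{\mathcal K}=F$.
\item[(ii)] Let $K_0\unlhd G$ with $K_0\le K$, and let $x\in G/K$ be a $q'$-element. The stabilizer in $W$ of an $x$-invariant $K$-orbit on $\Irr K_0$ is also the stabilizer of an $x$-invariant conjugacy class of $K$.
\end{description}
\end{lemma}
\begin{proof}
Let $\mathcal O$ be the localization, at a prime over $q$, of the ring generated by the $|G|$-th roots of unity. Let $k$ be its residue field. All the $e_\alpha$ lie in $\mathcal OK$.

(i) Let $\Lambda$ be the lattice of elements of $\Lambda_g$ with coefficients in $\mathcal O$. It has two decompositions into summands of rank one which are permuted by $C_W(g)\langle x\rangle$. One is given by the class sums, and the other by the non zero $e_\alpha\Lambda$. Put $\bar\Lambda=k\otimes\Lambda$.

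For an $x$-invariant subgroup $U\le C_W(g)$, form the $k\langle x\rangle$-module
\[\bar\Lambda(U)=\bar\Lambda^U\Big/\sum_{U_1<U}\operatorname{Tr}_{U_1}^U\bar\Lambda^{U_1}.\]
A $q$-group acts trivially on any line over $k$ which it stabilizes. So, for either decomposition, $\bar\Lambda(U)$ is isomorphic to the sum of the $U$-invariant lines. Computing its Brauer character at $x$ in both ways, we get
\[\sum_{\alpha\text{ fixed by }U}c_\alpha(g,x)=\#\{\mathcal K:\mathcal K\text{ is fixed by }U\text{ and }x\}.\]
Every character or class which contributes has an $x$-invariant stabilizer. M\"obius inversion over the $x$-invariant subgroups of $C_W(g)$ gives (i).

(ii) Apply the same argument to the centralizer of $K$ in $\mathcal OK_0$. One basis consists of the sums of the $K$-classes contained in $K_0$. Another consists of the sums of $e_\alpha$ over the $K$-orbits on $\Irr K_0$. Both are permuted by $W\langle x\rangle$. Hence they have equally many $x$-invariant members with any given stabilizer in $W$.
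\end{proof}

\begin{proof}[Proof of Theorem \ref{classside}]
For an $x$-invariant subgroup $F$ with $Z\le F\le W$, put
\[\nu(F,x)=|C_F(x)|\cdot\#\{\delta\in\Irr(F|\zeta):\delta^x=\delta,\ w(\delta)\ne0\text{ in }\mathcal W(\langle x\rangle)\}.\]
Consider
\[S=\sum_{(g,x)\in\mathcal P}\ \sum_{\alpha}c_\alpha(g,x)\,\nu\big(C_{W_\alpha}(g),x\big),\]
where $\alpha$ runs over the members of $\Irr K$ fixed by $g$ and $x$. By Lemma \ref{brauer}(i),
\begin{equation}\label{positive}
S=\sum_{(g,x)\in\mathcal P}\ \sum_{\mathcal K}\nu(W_{\mathcal K},x),
\end{equation}
where $\mathcal K$ runs over the $x$-invariant $K$-classes in the coset $g$.

We now evaluate $S$ on characters. The Glauberman correspondence matches the members of $\Irr(W_\alpha|\zeta)$ fixed by $g$ and $x$ with the $x$-invariant members of $\Irr(C_{W_\alpha}(g)|\zeta)$. Since $Z\cap K=1$, every $\alpha\in\Irr K$ and $\beta\in\Irr(W_\alpha|\zeta)$ form a pair over $\zeta$. By Proposition \ref{witt}(iii),
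\[S=\sum_{(\alpha,\beta)}\ \sum_{(g,x)}|C_{W_\alpha}(\langle g,x\rangle)|\,c_\alpha(g,x)\,\varphi(g,x).\]
Here $(g,x)$ runs over the members of $\mathcal P$ fixing $\alpha$ and $\beta$, and $\varphi$ is defined from the class of $\beta$ in $\mathcal W(\langle g,x\rangle)$.

By (\ref{hall}), such $g$ and $x$ lie in $W_\alpha\rtimes(H/K)$. The pair $(g,x)$ is therefore $W_\alpha$-conjugate to exactly one pair in $H/K$. Its orbit has length $|W_\alpha:C_{W_\alpha}(\langle g,x\rangle)|$, and the summand is constant on the orbit. Thus
\[S=\sum_{(\alpha,\beta)}|W_\alpha|\,t(\alpha,\beta),\]
which is zero by Theorem \ref{vanish}. The terms of (\ref{positive}) are non negative, so they all vanish.
\end{proof}

The case $g=1$ of the theorem is the following statement.
\begin{description}
\item[$(*)$] If a $q'$-element $x\in G/K$ fixes a conjugacy class $\mathcal K$ of $K$ and a character $\beta\in\Irr(W_{\mathcal K}|\zeta)$, then $w(\beta)=0$ in $\mathcal W(\langle x\rangle)$.
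\end{description}

\begin{prop}\label{above}
Assume $(*)$. Let $N\unlhd G$ with $Z\le N\le M$, and put $K_0=N\cap K$. Let $\alpha\in\Irr K_0$, let $Y$ be a $q'$-subgroup of $G_\alpha$, and let $\beta\in\Irr(N_\alpha/K_0\,|\,\zeta)$ be $Y$-invariant. Then every simple module occurring in $w(\beta)$ is a $Y$-composition factor of a $q$-chief factor of $G/N$.
\end{prop}
\begin{proof}
Let $E$ be the stabilizer in $W$ of the $K$-orbit of $\alpha$, and put $E_0=E\cap(NK/K)$. A $q$-subgroup of $N$ which stabilizes this orbit fixes one of its members. It then fixes all of them, since $[N,K]\le K_0$. Thus $E_0\cong N_\alpha/K_0$.

By (C1), there is a $Y$-invariant $\tilde\beta\in\Irr E$ over $\beta$. By Lemma \ref{brauer}(ii) and $(*)$, the class $w(\tilde\beta)$ vanishes on every cyclic subgroup of $Y$. So $w(\tilde\beta)=0$ by Lemma \ref{modules}(i). As $E/E_0$ embeds in $M/NK$, the result follows from Proposition \ref{witt}(ii).
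\end{proof}

\section{Normal subgroups}
\begin{theorem}\label{main}
Let $G\in\D\cap\F$, $L\unlhd G$ and $\theta\in\Irr L$. Then every linear limit of $(G,L,\theta)$ is nilpotent.
\end{theorem}

Loukaki \cite{Lo1} obtained this conclusion for monomial groups of odd order $p^aq^b$. We first free Proposition \ref{above} from hypothesis (H).

\begin{prop}\label{general}
Let $G\in\F$, and let $(G,Z,\zeta)$ be complete, with $Z$ a $q$-group. Let $N\ge Z$ be a $q$-nilpotent normal subgroup of $G$, and put $K_0=O_{q'}(N)$. Then the conclusion of Proposition \ref{above} holds for all $\alpha$, $Y$ and $\beta$ as there.
\end{prop}
\begin{proof}
We use induction on $|G:Z|$, and may assume that $\zeta$ is faithful. The group $NO_q(G)$ is $q$-nilpotent with the same normal $q$-complement $K_0$. By (C1) and Proposition \ref{witt}(ii), it suffices to treat this group. So assume that $O_q(G)\le N$.

Suppose that $G$ has an abelian normal $q$-subgroup $A>Z$. It centralizes $K_0$ and so embeds in $N_\alpha/K_0$. Choose a $Y$-invariant $\mu\in\Irr A$ under $\beta$. Then $K_0Y\le G_\mu$ and $w(\beta_\mu)=w(\beta)$. Since $G_\mu/N_\mu$ embeds in $G/N$, the result follows by induction applied to $(G_\mu,A,\mu)$.

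Otherwise $Z$ is the largest abelian normal $q$-subgroup of $G$. For $\gamma\in\Irr(O_q(G)|\zeta)$, the triple $(G,O_q(G),\gamma)$ then has trivial kernel and is its own limit. By Lemma \ref{bottom}, $O_{q,q'}(G)$ is $q$-nilpotent. Hence $M=O_{q,q',q}(G)$ is $q$-nilpotent. It contains $N$, and $G/M$ is $q$-nilpotent because $G\in\F$. Now Theorem \ref{classside} and Proposition \ref{above} apply.
\end{proof}

In the next lemma, a hat denotes the canonical extension of an invariant character of a normal $q$-complement.

\begin{lemma}\label{induce}
Let $N$ have a normal $q$-complement $K_0$, let $N_1\le N$, and put $K_1=K_0\cap N_1$. Let $\alpha_1\in\Irr K_1$ be $N_1$-invariant, and let $\beta_1\in\Irr(N_1/K_1)$. Suppose that $(\hat\alpha_1\beta_1)^N$ is irreducible. Then $\alpha=\alpha_1^{K_0}$ and $\beta=\beta_1^{N_\alpha/K_0}$ are irreducible, and $(\hat\alpha_1\beta_1)^N=(\hat\alpha\beta)^N$.
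\end{lemma}
\begin{proof}
View $\beta_1$ on $N_1K_0/K_0$. Then $(\hat\alpha_1\beta_1)^{N_1K_0}=\hat\alpha_1^{N_1K_0}\beta_1$, so $\hat\alpha_1^{N_1K_0}$ is irreducible. Its degree is prime to $q$, so its restriction $\alpha$ to $K_0$ is irreducible. Its determinantal order divides twice that of $\hat\alpha_1$, so it is the canonical extension of $\alpha$. Inducing further to $N_\alpha$ gives $\hat\alpha\beta$, which must be irreducible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We use induction on $|L|$, and assume that $L\ne1$. By (L2), it suffices to find, for each prime $q$ dividing $|L|$, one linear limit $T_3=(G_3,L_3,\theta_3)$ with $L_3/Z(T_3)$ $q$-nilpotent.

Put $R=O^q(L)$ and $N=O^{q'}(R)$. Then $N<L$, and $N=O_{q,q',q}(N)$ since $G\in\F$. Choose $\psi\in\Irr N$ under $\theta$, and $\gamma\in\Irr O_q(N)$ under $\psi$. A linear reduction for one of these normal subgroups is also one for each larger one.

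Let $T_1$ be a linear limit of $(G,O_q(N),\gamma)$, with ambient group $G_1$ and central character $\zeta$. Each $\chi\in\Irr(G_1|\zeta)$ is reached from $\chi^G$ by the same reductions. So $(G_1,Z(T_1),\zeta)$ is complete. Apply Lemma \ref{bottom} to $T_1$ and $O_{q,q'}(N)\cap G_1$. It shows that $N_1=N\cap G_1$ is $q$-nilpotent modulo $\Ker T_1$. From now on we work modulo $\Ker T_1$.

Continue to a linear limit $T_2=(G_2,N_2,\psi_2)$ of $(G,N,\psi)$. It is nilpotent by induction. Let $V$ be the Sylow $q$-subgroup of $N_2/Z(T_2)$, which is an anisotropic $G_2$-module, and let $Y$ be a Hall $q'$-subgroup of $G_2$.

By (L3), we can write $\psi_2=\hat\alpha_2\beta_2$, where $\alpha_2$ and $\beta_2$ are $G_2$-invariant and $\beta_2$ is symplectic with $V(\beta_2)\cong V$. Apply Lemma \ref{induce} to $N_2\le N_1$. It gives $Y$-invariant characters $\alpha$ and $\beta$, with $\beta$ over $\zeta$ and $w(\beta)=[V]$. By Proposition \ref{general}, each simple module in $[V]$ occurs in a $q$-chief factor of $G_1/N_1$.

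The normal $q'$-subgroup $(R\cap G_1)/N_1$ centralizes all those chief factors. Moreover $R_2=R\cap G_2$ acts on $V$ as a $q'$-group, since $N_2$ acts trivially. By Lemma \ref{modules}(ii), $R_2$ centralizes $V$.

Thus $R_2/Z(T_2)$ has a central Sylow $q$-subgroup, and so it is $q$-nilpotent. Since $L/R$ is a $q$-group, $(L\cap G_2)/Z(T_2)$ is $q$-nilpotent as well. Continue to a linear limit $T_3$ of $(G,L,\theta)$. Then $L_3/Z(T_3)$ is a section of this group, which completes the proof.
\end{proof}

\begin{cor}\label{sub}
Let $G\in\D$ have odd order. Suppose that $G$ has Fitting height at most four, or more generally that $G\in\F$. Then every subnormal subgroup of $G$ lies in $\D$. In particular it is monomial, and indeed generalized strongly monomial.
\end{cor}
\begin{proof}
Let $L\unlhd G$ and $\theta\in\Irr L$. The reductions leading to a limit of $(G,L,\theta)$ are also reductions of $(L,L,\theta)$. By Theorem \ref{main}, they end at a character of a group which is nilpotent modulo the kernel of that character. Nilpotent groups lie in $\mathcal C$, so further reductions reach a linear character. Hence $L\in\D\cap\F$. Now iterate and use Proposition \ref{classes}.
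\end{proof}

When the lowest $q$-layer is not needed, the argument gives a test for membership in $\D$. It involves only groups that are a $q$-group extended by a cyclic group.

\begin{theorem}\label{criterion}
Let $G$ have odd order, and suppose that $G/O_{q',q}(G)$ is $q$-nilpotent for every prime $q$. The following are equivalent.
\begin{description}
\item[(i)] $G\in\D$.
\item[(ii)] Let $q$ be a prime, and let $g$ and $x$ be commuting $q'$-elements of $G$. If $Q$ is an $x$-invariant Sylow $q$-subgroup of the centralizer of $g$ in $O_{q',q}(G)$, then $Q\langle x\rangle$ is monomial.
\item[(iii)] The assertion in (ii) holds whenever $g\in O_{q'}(G)$.
\end{description}
\end{theorem}
\begin{proof}
For a given $q$, hypothesis (H) holds with $M=O_{q',q}(G)$. Take $Z=1$. If $\mathcal K$ is the $K$-class of $g$, then $Q$ maps isomorphically onto $W_{\mathcal K}$.

Assume (i). Each irreducible character of $Q\langle x\rangle$ is induced from an extension of some $\beta\in\Irr Q$ to its stabilizer $Q\langle y\rangle$, where $y\in\langle x\rangle$. By Theorem \ref{classside}, $w(\beta)=0$ in $\mathcal W(\langle y\rangle)$. Anisotropic modules are multiplicity free, as shown in Lemma \ref{modules}. So a $y$-invariant linear limit of $(Q\langle y\rangle,Q,\beta)$ has a linear character. Hence the extensions of $\beta$ are monomial. This proves (ii), which contains (iii).

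Assume (iii), and let a $q'$-element of $G/K$ fix the $K$-class of $g\in K$. By the Frattini argument, it has a representative $x$ which centralizes $g$ and normalizes a Sylow $q$-subgroup $Q$ of $C_M(g)$. This $x$ is a $q'$-element. An $x$-invariant $\beta\in\Irr Q$ has a monomial extension to $Q\langle x\rangle$. The inducing subgroup has $q$-power index, so we may assume that it contains $x$. Then $w(\beta)=0$ by Proposition \ref{witt}(i). Thus $(*)$ holds for every $q$.

Now repeat the proof of Theorem \ref{main}. The subgroup $N$ lies in $M$, so the passage to $T_1$ can be omitted, and Proposition \ref{above} replaces Proposition \ref{general}. Taking $L=G$ and arguing as in Corollary \ref{sub}, we get $G\in\D$.
\end{proof}

\begin{remark}
The hypothesis $G\in\D$, as opposed to monomiality, is needed for Theorem \ref{vanish}. The length condition is needed in (\ref{hall}) and in Case 3 of that theorem, where a higher $q$-layer could change $w(\beta)$. We do not know how to remove either hypothesis.
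\end{remark}

\section{An example}
We show that $\D\cap\F$ contains a group which is not supermonomial. Thus Corollary \ref{sub} cannot be obtained through supermonomiality.

Let $G$ be the group of order $3^{19}7^{49}19^7$ in section 4 of \cite{HH}. It is monomial, has Fitting height four, and is not supermonomial. We use the following features of its construction.
\begin{itemize}
\item The Sylow $19$-subgroups are abelian.
\item $O_{7',7}(G)=O_{7'}(G)\times O_7(G)$, and the quotient of $G$ by this subgroup is $7$-nilpotent. There is an abelian normal subgroup $B$ of $G$ such that $O_7(G)/B$ is abelian and is centralized by all $7'$-elements.
\item $O_{3',3}(G)$ has index $7$.
\end{itemize}
So Theorem \ref{criterion} applies, and it suffices to verify $(*)$ for each prime.

For $q=19$ and $q=7$, the groups $Q\langle x\rangle$ in condition (iii) are metabelian and hence monomial. This gives $(*)$, as in the proof of Theorem \ref{criterion}.

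For $q=3$, let $x$, $\mathcal K$ and $\beta$ be as in $(*)$, with $x\neq1$. By Lemma \ref{brauer}(i) with $g=1$, there is an $x$-invariant $\alpha\in\Irr K$ with $W_\alpha=W_{\mathcal K}$. The irreducible character $(\hat\alpha\beta)^M$ is $G$-invariant. Since $G/M$ is cyclic, it extends to a character $\mu^G$, where $\mu$ is a linear character of a subgroup $U$. Then $G=UM$, and $\mu_{U\cap M}$ induces $(\hat\alpha\beta)^M$.

By Lemma \ref{induce}, after conjugating $(U,\mu)$ in $M$, the group $U$ fixes $\alpha$ and $\beta$, and $\beta$ is induced from a $U$-invariant linear character. The image of $U$ contains a Hall $3'$-subgroup of $G_{\alpha,\beta}/K$, and this is conjugate to $\langle x\rangle$. Hence $w(\beta)=0$.

It follows that $G$ and all its subnormal subgroups lie in $\D$.

\begin{thebibliography}{99}
\bibitem{BK} G.~K. Bakshi and G. Kaur, \emph{Character triples and Shoda pairs}, arXiv:1702.00955.
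\bibitem{BK2} G.~K. Bakshi and G. Kaur, \emph{Connecting monomiality questions with the structure of rational group algebras}, arXiv:2010.14203.
\bibitem{Br} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985).
\bibitem{Da1} E.~C. Dade, \emph{Normal subgroups of $M$-groups need not be $M$-groups}, Math. Z. \textbf{133} (1973).
\bibitem{Da2} E.~C. Dade, \emph{Monomial characters and normal subgroups}, Math. Z. \textbf{178} (1981).
\bibitem{DL} E.~C. Dade and M. Loukaki, \emph{Linear limits of irreducible characters}, arXiv:math/0412385.
\bibitem{Do} L. Dornhoff, \emph{$M$-groups and $2$-groups}, Math. Z. \textbf{100} (1967).
\bibitem{Ga} D. Gajendragadkar, \emph{A characteristic class of characters of finite $\pi$-separable groups}, J. Algebra \textbf{59} (1979).
\bibitem{Gu} E.~L. Gunter, \emph{$M$-groups with Sylow towers}, Proc. Amer. Math. Soc. \textbf{105} (1989).
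\bibitem{HH} Z. Huang and Z. Hua, \emph{Supermonomiality of odd-order $M$-groups}, arXiv:2612.24539.
\bibitem{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, New York, 1976.
\bibitem{IN} I.~M. Isaacs and G. Navarro, \emph{Character correspondences and irreducible induction and restriction}, J. Algebra \textbf{140} (1991).
\bibitem{Lo1} M. Loukaki, \emph{Normal subgroups of odd-order monomial $p^aq^b$ groups}, arXiv:math/0412386.
\bibitem{Lo2} M. Loukaki, \emph{Hyperbolic modules and cyclic subgroups}, arXiv:math/0412384.
\bibitem{ORS} A. Olivieri, \'A. del R\'{\i}o and J.~J. Sim\'on, \emph{On monomial characters and central idempotents of rational group algebras}, Comm. Algebra \textbf{32} (2004).
\bibitem{Pa} A.~E. Parks, \emph{Nilpotent by supersolvable $M$-groups}, Canad. J. Math. \textbf{37} (1985).
\end{thebibliography}
\end{document}
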